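\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\Gm{\mathbb G_m}
\def\BH{\mathbf H}\def\wp{\mathfrak p}\def\Res{\operatorname{Res}}
\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cL{\mathcal L}
\def\cO{\mathcal O}\def\cZ{\mathcal Z}\def\Fil{\mathrm{Fil}}\def\li{\operatorname{li}}

\begin{document}
\title{The twenty-one elliptic modular hypergeometric data $\{r,1-r,s,1-s\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rational numbers $r,s$ for which the two-dimensional Galois representation attached to $\{\{r,1-r,s,1-s\},\{1,1,1,1\}\}$ at $t=1$ comes, up to twist, from an elliptic newform. Up to symmetry there are exactly twenty-one pairs. Fourteen are the rigid Calabi--Yau cases of Rodriguez-Villegas, five were found by Grove--Long--Rosen--Tu, and two are new. For the last seven we prove explicit trace formulas with no ordinarity hypothesis. All other pairs are excluded by computing Fontaine--Laffaille modules at $5$ and $7$.
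\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{GLRT}, Grove, Long, Rosen and Tu applied the Explicit Hypergeometric Modularity Method to the data $\{\{\frac1d,\frac{d-1}d,\frac1e,\frac{e-1}e\},\{1,1,1,1\}\}$. Their main theorem expresses the character sum at $t=1$ through a weight-$4$ eigenform. It requires $d\in\{2,3,4\}$, that $e$ divide $M_d=8,12,24$ respectively, and that the prime be ordinary. The fourteen data of this shape that are defined over $\Q$ had been treated by Long--Tu--Yui--Zudilin \cite{LTYZ}. The goal of this paper is to find the exact range of such formulas, with no restriction on the parameters, and to remove the ordinarity hypothesis.

Let $x=(r,s)$ be a pair of nonzero elements of $\Q/\Z$. Let $N$ be its order and $K=\Q(\zeta_N)$. The \emph{conjugates} of $x$ are the pairs $cx$ with $c\in(\Z/N\Z)^\times$. Two pairs are \emph{equivalent} if they differ by conjugation, by changing the signs of $r$ or $s$, and by exchanging $r$ and $s$. For a prime $\wp\nmid N$ of $K$ of norm $q$, let $\chi_r$ be the character with $\chi_r(u)\equiv u^{(q-1)r}\pmod\wp$. Writing $\mathfrak g$ for the Gauss sum, the character sum of \cite{GLRT} for the datum $\{\{r,1-r,s,1-s\},\{1,1,1,1\}\}$ at $t=1$ is
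\[
\BH(x;\wp)=\frac1{1-q}\sum_{\psi}G_r(\psi)G_s(\psi),\qquad
G_r(\psi)=\frac{\mathfrak g(\chi_r\psi)\,\mathfrak g(\bar\chi_r\psi)\,\mathfrak g(\bar\psi)^2}{\mathfrak g(\chi_r)\,\mathfrak g(\bar\chi_r)}.
\]
The numbers $a_\wp(x)=\BH(x;\wp)-\chi_{r+s}(-1)\,q$ are the Frobenius traces of a two-dimensional $\ell$-adic representation $\rho_x$ of $G_K$.

Write $\eta_m=\eta(m\tau)$ and $\Theta=\frac1{2\pi i}\frac d{d\tau}$.

\begin{theorem}\label{thm:H}
Let $x$, $g_x$ and $c_x$ be one of the following.
\begin{enumerate}
\item $x=(\frac1e,\frac1d)$ with $d=2,3,4$ and $1<e\mid M_d$; $g_x$ is the cusp form \eqref{eq:g}; and $c_x=16,-27,-64$ respectively.
\item $x=(\frac1{12},\frac1{12})$, $c_x=1$, and
\[
g_x=\frac{(\eta_{24}\eta_{36})^7}{(\eta_{12}\eta_{72})^5}\,\Theta\Big(\frac{\eta_{12}\eta_{72}}{\eta_{24}\eta_{36}}\Big)=q-8q^{13}-52q^{25}-146q^{37}+\cdots\in S_4(\Gamma_0(864)).
\]
\item $x=(\frac1{16},\frac9{16})$, $c_x=16$, and
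\[
g_x=\frac{(\eta_{16}\eta_{32})^6}{(\eta_{8}\eta_{64})^4}\,\Theta\Big(\frac{\eta_{8}\eta_{64}}{\eta_{16}\eta_{32}}\Big)=q-5q^{9}-28q^{17}-81q^{25}+\cdots\in S_4(\Gamma_0(512)).
\]
\end{enumerate}
Then for every prime $p\equiv1\pmod N$ and every $\wp\mid p$,
\[
\BH(x;\wp)=\varepsilon(p)\,a_p(g_x)+(-1)^{(p-1)(r+s)}\,p,
\]
where $\varepsilon(p)\in\{\pm1\}$ is congruent to $c_x^{(p-1)r}$ modulo $p$.
\end{theorem}

In case (1), $g_x$ is the form $\mathtt G_d(1/e)(e\tau)$ of \cite{GLRT}. It has the same coefficients as their eigenform $g_{d,e}$ at indices congruent to $1$ modulo $e$. So case (1) is \cite[Theorem 1.1]{GLRT} without the condition $p\nmid a_p(g_{d,e})$. Our main result says that there are no further examples.

\begin{theorem}\label{thm:main}
For a pair $x$ of nonzero elements of $\Q/\Z$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\rho_x\cong\rho_f|_{G_K}\otimes\chi$ for an elliptic newform $f$ and a character $\chi$ of $G_K$.
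\item[(ii)] $a_\wp(x)^2\in\Q$ for all $\wp\nmid N$.
\item[(iii)] $\BH(x;\wp)\in\Z$ for all $\wp\nmid N$.
\item[(iv)] $x$ is equivalent to one of the following twenty-one pairs:
\begin{gather*}
(\tfrac1d,\tfrac1e)\ \text{ with } d,e\in\{2,3,4,6\},\qquad
(\tfrac15,\tfrac25),\ (\tfrac18,\tfrac38),\ (\tfrac1{10},\tfrac3{10}),\ (\tfrac1{12},\tfrac5{12}),\\
(\tfrac18,\tfrac12),\ (\tfrac1{12},\tfrac13),\ (\tfrac18,\tfrac14),\ (\tfrac1{12},\tfrac14),\ (\tfrac1{24},\tfrac14),\qquad
(\tfrac1{12},\tfrac1{12}),\ (\tfrac1{16},\tfrac9{16}).
\end{gather*}
\end{enumerate}
When these hold, $f$ can be taken of weight $4$ and $\chi$ of order at most $2$.
\end{theorem}

\begin{remark}
Thus the hypothesis $e\mid M_d$ of \cite{GLRT} is necessary, apart from data defined over $\Q$. Among all pairs $(\frac1d,\frac1e)$, the only case missing from \cite{GLRT} and \cite{LTYZ} is $d=e=12$. For all pairs outside the list, any Hilbert modular form matching $\rho_x$ fails to be a twisted base change from $\Q$. We do not address Hilbert modularity here; for data of length two see \cite{GPR,Tri}.
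\end{remark}

Several ingredients are known. The numbers $F(m,n)$ below and their recurrences go back to Ap\'ery. The modular parametrizations in \S\ref{sec:forms} are those used in \cite{GLRT}, together with those of Beukers \cite{Beu} and Chan--Cooper \cite{CC}. Beukers' parametrization is applied to four of the rational cases in \cite{Ap}. Congruences between data that differ by torsion of $\ell$-power order are studied in \cite{GPR}.

The representations $\rho_x$ are constructed in \S\ref{sec:rep}, which ends with an outline of the proofs. Modular forms are built in \S\ref{sec:forms}, and Fontaine--Laffaille modules are computed in \S\ref{sec:FL}. Both theorems are proved in \S\ref{sec:mod}, and \S\ref{sec:future} lists some questions. The appendix contains a finite check.

\section{Hypergeometric Galois representations}\label{sec:rep}

\subsection{Geometric background}
Fix $\bar\Q\subset\bar\Q_\ell\cong\mathbb C$. Let $\cO$ be the ring of integers of a large finite extension of $\Q_\ell$; a bar denotes reduction modulo its maximal ideal. Frobenius elements are geometric. Let $\cL_r$ be the Kummer sheaf with trace function $\chi_r$. Put $T=\mathbb P^1\setminus\{0,1,\infty\}$, let $j$ denote the inclusion of a dense open set into $\Gm$, and set
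\[
\Phi(t,u)=(1+u)(1-t-t/u).
\]
Let $\cH_r$ be the lisse sheaf on $T$ whose fibre is $H^1$ of the $u$-line with coefficients in $\cL_r(\Phi)$. Here we extend by zero at $u=0,\frac t{1-t}$ and by derived direct image at $u=-1,\infty$. The other cohomology groups vanish, also after reduction. So $\cH_r$ is free of rank $2$ over $\cO$ and its formation commutes with reduction. The sheaf $\cH_0$ is the Kummer extension of $\cO(-1)$ by $\cO$ given by $1-t$.

Let $r\ne0$ and $h_r(t)=-\sum_{u\neq0}\chi_r(\Phi(t,u))$. The substitution $t\mapsto tu/(1+u)$ gives, in terms of Jacobi sums,
\begin{equation}\label{eq:mellin}
\sum_{t\ne0}h_r(t)\bar\psi(t)=-J(\bar\psi,\chi_r\psi)\,J(\bar\psi,\bar\chi_r\psi)=-G_r(\psi).
\end{equation}
Thus $j_*\cH_r[1/\ell]$ is, up to a constant twist, the hypergeometric sheaf of \cite[Theorem 8.4.2]{Katz}, and its trace function on $\F_q^\times$ is $h_r$. It is geometrically irreducible and pure of weight $1$. Its monodromy is nontrivial unipotent at $0$ and $1$, and has eigenvalues $e^{\pm2\pi ir}$ at $\infty$. Since $h_r=h_{-r}$, Poincar\'e duality gives $\det\cH_r=\cO(-1)$. Define
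\[
\cF_x=\cH_r(t)\otimes\cH_s(1/t),\qquad \rho_x=H^1_c(\mathbb G_{m,\bar\Q},\,j_*\cF_x)\otimes\bar\Q_\ell .
\]

\begin{proposition}\label{prop:rep}
The representation $\rho_x$ is two-dimensional, semisimple, and unramified outside $N\ell$. Frobenius at $\wp$ has trace $a_\wp(x)$ and determinant $q^3$. The $\rho_{cx}$ are the conjugates of $\rho_x$ under $G_\Q$, and the $a_\wp(cx)$ are the Galois conjugates of $a_\wp(x)$.
\end{proposition}

\begin{proof}
The sheaf $\cF_x$ has no invariants at $0$ and $\infty$, and two-dimensional invariants at $1$. So $\rho_x$ is the image of $H^1_c(T)\to H^1(T)$, and it has dimension $2$ and weight $3$. Cup product is an alternating pairing on it, which gives the determinant. As $h_r(1)=\chi_r(-1)$, the trace on the stalk at $1$ is $\chi_{r+s}(-1)(1+q)$. By \eqref{eq:mellin}, $\BH(x;\wp)=-\sum_{t\ne0}h_r(t)h_s(1/t)$. The trace formula now gives $a_\wp(x)$. The statements on conjugates hold because $\Phi$ is defined over $\Q$.

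Suppose $\rho_x$ had a unique invariant line. Since $\rho_{-x}\cong\rho_x$, the character on that line would be invariant under complex conjugation. It is an algebraic Hecke character of weight $3$, so its Hodge--Tate weights at conjugate embeddings have sum $3$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:red}
Let $\ell$ be odd and $x=x_1+x_2$, where $x_2$ has $\ell$-power order and $x_1=(r_1,s_1)\neq0$ has order $N_1$ prime to $\ell$. Put $K_1=\Q(\zeta_{N_1})$. Then $\rho_x$ contains a lattice whose reduction is the restriction to $G_K$ of the $G_{K_1}$-module
\[
\bar\rho_{x_1}=H^1_c(\mathbb G_{m,\bar\Q},\,j_*\bar\cF_{x_1}).
\]
If $r_1=0$, then $\bar\rho_{x_1}$ is the fibre of $\bar\cH_{s_1}$ at the tangential base point $\partial/\partial t$ at $0$.
\end{lemma}

\begin{proof}
We have $\bar\cF_x=\bar\cF_{x_1}$. If $r_1\ne0$, the unipotent monodromies of $\bar\cH_{r_1}$ at $0$ and $1$ are nontrivial, because their product is not unipotent. The monodromy of $\bar\cH_0$ at $1$ is also nontrivial. Hence the invariants of $\bar\cF_x$ at $1$ have dimension $2$, and $j_*$ commutes with reduction. At one of $0,\infty$ the eigenvalue $1$ does not occur, so $H^2_c$ vanishes. This proves the first claim.

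If $r_1=0$, the two-dimensional space of invariants of $\bar\cF_x$ at $\infty$ injects into $\bar\rho_{x_1}$, so equals it. At the tangential base point at $\infty$, the fibre of $\bar\cH_0$ splits. Projection to its trivial summand identifies these invariants with the stated fibre of $\bar\cH_{s_1}$.
\end{proof}

\subsection{Legendre functions and digits}\label{ss:leg}
Let $\theta=t\frac d{dt}$, and let $L$ be a symbol for $\log\frac t{1-t}$. Define the Legendre functions $u_m=P_m(t)L+W_m(t)$ by $u_0=L$, $u_1=(1-2t)L+2$ and
\[
(m+1)u_{m+1}=(2m+1)(1-2t)u_m-mu_{m-1}.
\]
We use the following classical facts. The polynomial $P_m$ is the constant term in $u$ of $\Phi^m$, and $W_m(0)=2(1+\frac12+\dots+\frac1m)$. The function $u_m$ vanishes at $\infty$ when $L=-\log(1-1/t)$. With $a=u_m+u_{m-1}$ and $b=u_m-u_{m-1}$,
\begin{equation}\label{eq:leg}
\theta(1-t)\theta u_m=-m(m+1)t\,u_m,\qquad \theta a=mb,\qquad (t-1)\theta b=mta.
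\end{equation}
A star denotes the substitution $t\mapsto1/t$, and $a^*,b^*$ are formed with the index $n$. Then
\[
\theta(aa^*)=mba^*-nab^*,\qquad \theta(nba^*-mab^*)=mn\,aa^*-(m^2+n^2)bb^*.
\]
If a linear form kills these two expressions, its values $I(m,n)$ on $u_mu_n^*$ satisfy
\begin{equation}\label{eq:apery}
\begin{aligned}
m^3I(m,n)&=(m+n)(m^2+mn+n^2)\,I(m-1,n)-n^3I(m-1,n-1),\\
m^3I(m,n-1)&=n^3I(m-1,n)+(m-n)(m^2-mn+n^2)\,I(m-1,n-1),
\end{aligned}
\end{equation}
and the same relations with the two arguments exchanged. This applies to the constant term of $P_m(t)P_n(1/t)$, which is
\[
F(m,n)=\sum_k\binom mk\binom{m+k}k\binom nk\binom{n+k}k.
\]
This sum makes sense as soon as one of $m,n$ is a nonnegative integer.

Let $p\ge5$ be prime to the order of $r$, and let $\|r\|$ be the distance from $r$ to $\Z$. The \emph{digit} of $r$ is $\lfloor p\|r\|\rfloor$. The \emph{word} of $r$ is the periodic sequence of digits of $r,pr,p^2r,\dots$. The \emph{state} of a pair $y$ is the unordered pair $mn$ of its two digits, and we write $F(y)=F(m,n)$.

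\begin{lemma}\label{lem:trace}
Let $\wp\nmid N$ have norm $q=p^f$ with $p\geq 5$. Then $a_\wp(y)\equiv\Pi_p(y):=\prod_{i=0}^{f-1}F(p^iy)\pmod\wp$ for every conjugate $y$ of $x$.
\end{lemma}

\begin{proof}
Write $y=(r,s)$ with $0<r,s<1$. Then $h_r(t)\equiv P_{(q-1)r}(t)$, so $a_\wp(y)\equiv F((q-1)r,(q-1)s)$. By Lucas' theorem this factors over the base-$p$ expansions. Finally $F(p-1-m,n)\equiv F(m,n)$.
\end{proof}

\subsection{Outline of the proofs}
Along five lines in the $(r,s)$-plane, $\rho_x$ is the cohomology of a modular local system twisted by a Kummer sheaf (\S\ref{sec:forms}). When the Kummer cover is a congruence cover, the Eichler--Shimura relation gives Theorem~\ref{thm:H}. Conversely, condition (ii) makes all $\rho_{cx}$ twists of one another. Their Fontaine--Laffaille modules at $p$ depend only on states (\S\ref{sec:FL}), so only a few transitions between states can occur. The prime $5$ then bounds the prime-to-$5$ part of $x$, and the prime $7$ bounds the rest.

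\section{Constructing five families of modular forms}\label{sec:forms}

Each row of Table~\ref{tab:fam} gives a line $s=s_0+\beta r$, a modular function $h$, a function $z=c\,h^\mu$, and a form $Z$ of weight $2$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\[
\begin{array}{c|c|c|c|c}
s&\text{level}&h&z&Z\\\hline
1/2&4&\eta_1^8\eta_4^{16}/\eta_2^{24}&16h&\Theta h/(h(1-z))\\
1/3&3&(\eta_3/\eta_1)^{12}&-27h&\Theta h/(h(1-z))\\
1/4&2&(\eta_2/\eta_1)^{24}&-64h&\Theta h/(h(1-z))\\
r&6&(\eta_1\eta_6/\eta_2\eta_3)^{12}&h&(\eta_2\eta_3)^7/(\eta_1\eta_6)^5\\
r+1/2&8&(\eta_1\eta_8/\eta_2\eta_4)^{8}&16h^2&(\eta_2\eta_4)^6/(\eta_1\eta_8)^4
\end{array}
\]
\caption{The five families}\label{tab:fam}
\end{table}

Put $\varpi(z)=\sum_{m\ge0}F(m,\beta m-s_0)z^m$. Near $h=0$ we have
\begin{equation}\label{eq:param}
\varpi(z)=Z(h)\ \text{ in the first four rows},\qquad \varpi(z)=\tfrac12\big(Z(h)+Z(-h)\big)\ \text{ in the last}.
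\end{equation}
Indeed, for $\beta=0$, summing first over $m$ and applying Clausen's formula gives $\varpi=\frac1{1-z}\,{}_2F_1(s_0,1-s_0;1;\frac z{z-1})^2$. Ramanujan's parametrizations, tabulated in \cite[\S2]{GLRT}, turn this into $Z$. In the fourth row $F(m,m)$ are the Ap\'ery numbers, and \eqref{eq:param} is in \cite{Beu}. In the last row, \eqref{eq:apery} shows that $v_k=4^kF(\frac k2,\frac{k-1}2)=1,4,40,544,\dots$ satisfies
\[
(k+1)^3v_{k+1}=(2k+1)(12k^2+12k+4)v_k-16k^3v_{k-1}.
\]
This is the sporadic sequence of level $8$, for which $Z=\sum v_kh^k$ \cite{CC,Coo}.

Let $m_0$ be the level. The $h$-line is $X_0(m_0)$ in the first three rows, and its Fricke quotient in the last two. Let $\cG$ be the local system on a dense open set of it spanned by $Z,\tau Z,\tau^2Z$. It is the symmetric square of $H^1$ of the universal elliptic curve. In the last two rows it is descended by $\pm m_0^{-1}$ times the map induced by the Fricke isogeny. So $\cG$ is an $\ell$-adic sheaf over $\Q$. By the Tate curve, $G_\Q$ acts trivially on its line of invariants at $h=0$. The monodromy is unipotent at $0$ and $\infty$, and the codimensions of invariants at points of $\Gm$ add up to $2$. Hence
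\[
V(\alpha)=H^1_c\big(\mathbb G_{m,\bar\Q},\,j_*\cG\otimes\cL_{-\alpha}(h)\big)
\]
has dimension $2$. For $\alpha\ne0$ it is a summand of the weight-$4$ parabolic cohomology of a finite cover of a modular curve. Its Hodge--Tate weights are therefore $0$ and $3$ \cite{Sch}.

\begin{proposition}\label{prop:fam}
For every $x=(r,s)$ on one of the five lines with $r,s\ne0$,
\[
\rho_x\cong\chi_{-r}(c)\otimes V(\mu r)^{\rm ss},
\]
where $\chi_{-r}(c)$ is the Kummer character of $G_K$ attached to the constant $c$.
\end{proposition}

\begin{proof}
Put $\Phi_1=\Phi(t,u)$ and $\Phi_2=\Phi(1/t,v)$. Let $U$ be the threefold where $t\in T$ and $uv\Phi_1\Phi_2\ne0$. By the Leray spectral sequence, $\rho_x$ is the image of $H^3_c(U)\to H^3(U)$ with coefficients in
\[
\cL_r(\Phi_1)\otimes\cL_s(\Phi_2)=\cL_{-r}(\phi)\otimes\cL_{s_0}(\Phi_2),\qquad \phi=1/(\Phi_1\Phi_2^\beta).
\]
Let $X$ be an equivariant smooth projective model of the corresponding cover of $U$. Apart from those of $\rho_x$, the constituents of the relevant eigenspace of $H^3(X)$ come from $H^1$ or $H^3$ of surfaces. Their Hodge--Tate weights lie in $\{1,2\}$.

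Over $k_0=\Q(e^{2\pi is_0})$, take the cover of $U$ defined by $\Phi_2^{s_0}$ and compactify the general fibres of $\phi$ smoothly. Let $\mathcal R$ be the $s_0$-eigenspace of their $H^2$. It is a geometrically semisimple local system on an open set of the $z$-line, and it does not depend on $r$. For small $z$,
\[
\varpi(z)=\frac1{(2\pi i)^3}\int\frac{\Phi_2^{-s_0}}{1-z/\phi}\,\frac{dt\,du\,dv}{tuv},
\]
where the integral is over the torus $|u|=|v|=\frac12$, $|t|=10$. So the local system generated by $\varpi$ is a subquotient of the twisted $H_3(U\setminus\phi^{-1}(z))$.

By \eqref{eq:param}, this local system is the direct image $\cG'$ of $\cG$ on the $z$-line. It is self-dual and irreducible; in the last row this holds because the singular points $h=(3\pm2\sqrt2)/4$ are not symmetric about $0$. It has a Jordan block of size $3$, so it cannot occur in a constant sheaf or in the cohomology of a family of curves. By the Gysin sequence it occurs in $\mathcal R$. Thus $\cG'\otimes W$ is a summand of $\mathcal R$ for some nonzero $G_{k_0}$-module $W$.

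By the decomposition theorem, $\chi_{-r}(c)\otimes V(\mu r)\otimes W$ is a subquotient of the eigenspace of $H^3(X)$. All its weights lie in $[0,3]$, so $W$ has Hodge--Tate weights $0$. The tensor product then has only the weights $0$ and $3$, so its semisimplification is $\rho_x$. In particular $W$ is a character of finite order.

To see that $W=1$, take $r=1/l$ for a prime $l\ge5$ not dividing the order of $W$. Work modulo a prime above $l$, at a good prime $\wp$ of $k_0(\zeta_l)$. Then $q\equiv1$, $h_r(1)=1$, and $h_r(t)\equiv2$ for $t\ne1$. Hence $a_\wp(x)\equiv-2\sum_th_s(t)=2$, and both eigenvalues of $\rho_x$ are congruent to $1$. By the trace formula, the characteristic polynomial on $V(\mu r)$ is congruent to that on $V(0)$. The latter has the root $1$, from the invariants at $h=0$. So $W$ is trivial on $G_{k_0(\zeta_l)}$. Two choices of $l$ give $W=1$.
\end{proof}

For the pairs of Theorem~\ref{thm:H}, we have $c=c_x$. Write $\mu r=1/n$ and put
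\begin{equation}\label{eq:g}
h_n=h(n\tau)^{1/n}=q+\cdots,\qquad g_x=Z(n\tau)\,\Theta h_n .
\end{equation}
Then $h_n$ is an eta quotient with integer exponents. By \cite[Theorem 1.64]{Ono} it is modular on $\Gamma_0(M)$, with $M=4e,\,3e^2,\,2e^2,\,864,\,512$ in the five rows. Its character is the quadratic character attached to $2^{8/e},\,3^{12/e},\,2^{24/e},\,1,\,1$ respectively, so has conductor dividing $N$. The function $g_x$ is a cusp form of weight $4$ with the same level and character.

\section{Fontaine--Laffaille modules}\label{sec:FL}

\subsection{Background}
Let $p=\ell\ge5$. Let $K_0/\Q_p$ be unramified of degree $f$; we enlarge it freely. Let $\bar\epsilon$ be the mod $p$ cyclotomic character.

\begin{theorem}[\cite{FL}; {\cite[Theorems 2.6$'$, 5.3, 6.2]{Fal}}; see also \cite{LYZ}]\label{thm:FL}\
\begin{enumerate}
\item The functor from mod $p$ Fontaine--Laffaille modules with weights in $[0,p-2]$ to representations of $G_{K_0}$ is exact and fully faithful. It matches subobjects with subrepresentations.
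\item Let $Y/\cO_{K_0}$ be a smooth proper curve and $S$ an \'etale divisor. For a semistable family of curves over $Y$ that is smooth outside $S$, the \'etale $H^1$ modulo $p$ is associated with the logarithmic Fontaine--Faltings module given by the de Rham $H^1$.
\item Suppose a mod $p$ local system on $(Y\setminus S)_{K_0}$ is associated with such a module $\mathcal E$, with weights in $[0,2]$. Then its $H^1$ and $H^1_c$ correspond to the logarithmic de Rham cohomology of $\mathcal E$ and $\mathcal E(-S)$.
\end{enumerate}
These correspondences respect tensor products within the stated ranges.
\end{theorem}

A rank-two module with coefficients in $\bar\F_p$ and weights $0,3$ consists of planes $D_i$ for $i\in\Z/f\Z$, lines $\Fil_i\subset D_i$, and isomorphisms
\[
\varphi_3\oplus\varphi_0:\Fil_i\oplus D_i/\Fil_i\to D_{i+1}.
\]
A rank-one subobject is a family of lines. Let $J$ be the set of $i$ for which its line is $\Fil_i$. Inertia acts on the corresponding character by $\prod_{i\in J}\epsilon_i^{-3}$, where the $\epsilon_i$ are the fundamental characters.

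\subsection{The modules in the current setting}
Let $C(m,n)\in\F_p$, for $0\le m,n<p/2$, be the symmetric solution of \eqref{eq:apery} with
\[
C(0,0)=\frac16\sum_{\substack{i+j+k=p\\ i,j,k\ge1}}\frac1{ijk},\qquad C(0,1)=C(0,0)+1.
\]
Put $E=C/F$ where $F\ne0$. The values we need are in Table~\ref{tab:FC}.

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
p=5&00&01&02&11&12&22\\\hline
F&1&1&1&0&3&3\\
C&3&4&1&1&4&3\\
E&3&4&1&&3&1
\end{array}\qquad
\begin{array}{c|cccccccccc}
p=7&00&01&02&03&11&12&13&22&23&33\\\hline
F&1&1&1&1&5&6&4&3&1&3\\
C&6&0&1&0&1&0&1&6&4&4\\
E&6&0&1&0&3&0&2&2&4&6
\end{array}
\]
\caption{Values of $F$, $C$ and $E$ on states}\label{tab:FC}
\end{table}

\begin{proposition}\label{prop:FL}
Let $y=(r,s)$ have order prime to $p$, with $s\ne0$.
\begin{enumerate}
\item If $r\ne0$, the module of $\bar\rho_y$ has weights $0,3$. There are bases $\omega_i\in\Fil_i$, $\xi_i$ of $D_i$ and units $\nu_i$ such that $\det(\varphi_3\oplus\varphi_0)=\nu_i^2$ and, modulo $\omega_{i+1}$,
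\[
\varphi_3\omega_i\equiv2\nu_i\,C(p^iy)\,\xi_{i+1},\qquad \varphi_0\xi_i\equiv\nu_i\,F(p^iy)\,\xi_{i+1}.
\]
\item If $r=0$, the module has weights $0,1$. We have $\varphi_1\Fil_0=\Fil_1$ if and only if $W_n(0)\equiv0\pmod p$, where $n$ is the digit of $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the order of $y$. The sheaf $\bar\cH_r$ is an eigenspace in $H^1$ of the cyclic covers of the $u$-line defined by $\Phi^{r}$. These are tame covers of a four-pointed line, so they become semistable over the $t^{1/N}$-line $Y$. We apply Theorem~\ref{thm:FL} on $Y$ and take $\mu_N$-invariants. The component of index $i$ is the de Rham eigenspace with parameter $\pm p^iy$; the sign plays no role.

\emph{Step 1: rank two.} For $0<r<1$, let $\mathcal V_r$ be the eigenspace whose Hodge line contains $\omega=\Phi^{-r}du/u$. Put $\xi=(1-t)\theta\omega$. The hypergeometric equation reads
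\[
\nabla\omega=\xi\,dL,\qquad \theta\xi=r(1-r)t\,\omega.
\]
The cup product of $\xi$ with $\Phi^{r-1}du/u$ is given by a residue at $u=t/(1-t)$, which equals $\pm1$. The residues of the connection at $0$ and $1$ are nilpotent. So $\omega,\xi$ is an integral basis of $\mathcal V_r$ away from $\infty$. The section $\omega$ vanishes at $\infty$, where the exponents $r,1-r$ are positive. The alternating form with $[\omega,\xi]=1$ is horizontal.

Let $m$ be the digit of $r$. Frobenius maps $\mathcal V_r$, whose basis we mark with primes, to $\mathcal V_{r^+}$, where $r^+$ is the fractional part of $pr$. We have $r^+(1-r^+)\equiv-m(m+1)$. By \eqref{eq:leg}, the map $\omega\mapsto u_m$ therefore identifies $\mathcal V_{r^+}$ modulo $p$ on the affine line with $\F_p[t]L\oplus\F_p[t]$. Under this map $[L,1]=1$, so pairing with $L-g$ amounts to substituting $g$ for $L$.

The form $dL$ is not exact, so the horizontal sections are the functions of $t^p$. The section $\varphi_0\xi'$ is horizontal and nowhere zero on the affine line. It is therefore a constant $\delta\ne0$. For a local logarithmic Frobenius lift $\sigma$, the section $\varphi_1\omega'-\delta p^{-1}\sigma^*L$ is horizontal, and it is independent of $\sigma$ by Taylor's formula. So it is a polynomial $\gamma\in\F_p[t^p]$. For $\sigma(t)=t^p$,
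\[
p^{-1}\sigma^*L=L-\lambda,\qquad \lambda=\frac{\li(t)}{(1-t)^p},\qquad \li(t)=\sum_{k=1}^{p-1}\frac{t^k}k .
\]
Now $[\varphi_1\omega',\omega]=\delta\,u_m|_{L=\lambda}-\gamma P_m$ vanishes at $\infty$. So does $u_m|_{L=\lambda}$, because $\lambda(t)=\lambda(1/t)$ agrees with $-\log(1-1/t)$ up to $O(t^{-p})$. Hence $\gamma=0$, that is,
\begin{equation}\label{eq:frob}
\varphi_0\xi'=\delta,\qquad \varphi_1\omega'=\delta\,p^{-1}\sigma^*L .
\end{equation}
At $t=0$ we get $[\varphi_1\omega',\omega]=\delta W_m(0)$. Applied to $s$, together with Lemma~\ref{lem:red}, this proves (2).

\emph{Step 2: cohomology.} Let $\mathcal E=\mathcal V_r(t)\otimes\mathcal V_s(1/t)$, with the product pairing. Let $m,n$ be the digits of $r,s$, and let $\nu$ be the product of the two constants $\delta$. The module of $\bar\rho_y$ is the image of $H^1_c\to H^1$, and it has rank two.

Cover the curve by the complement of $t=1$ and a neighbourhood of $t=1$. A class is then a triple $(\alpha_0,\alpha_1,B)$ with $\alpha_0-\alpha_1=\nabla B$. Take $\omega_i=\omega\otimes\omega^*\,dt/t$, which has Hodge weight $3$ and vanishes at all cusps as a logarithmic form. The cup product of a triple with $\omega_i$ is $\Res_{t=1}[B,\omega_i]$. Take for $\xi_i$ a class with $B\equiv\xi\otimes\xi^*/(t-1)$ modulo the first step of the Hodge filtration. It pairs to $1$ with $\omega_i$. So the weights are $0,3$, and compatibility of Frobenius with cup product gives the determinant $\nu^2$.

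By \eqref{eq:frob}, $\varphi_0\xi_i=(0,0,\nu/(t-1)^p)$. Its pairing with $\omega_{i+1}$ is
\[
\nu\Res_{t=1}\frac{P_m(t)P_n(1/t)}{t^p-1}\frac{dt}t=\nu F(m,n).
\]

For $\varphi_3$, use the lifts $\sigma_v$ with $1-\sigma_v(t)=(1-t)^p(1+pv)$. The lift $\sigma_\lambda$ is $t\mapsto t^p$, and $\sigma_0$ is logarithmic at $1$. With $w=(1-t)^p/t^p$ we have, modulo $p$,
\[
p^{-1}\sigma_v^*L=L-v-(v-\lambda)w,\qquad p^{-1}\sigma_v^*L^*=L^*-v,\qquad p^{-1}\partial_v\log\sigma_v(t)=-w.
\]
By Taylor's formula, the component $B$ of $\varphi_3\omega_i$ is obtained by integrating from $\sigma_0$ to $\sigma_\lambda$. Terms of order above $3$ vanish since $p\ge5$. So the pairing of $\varphi_3\omega_i$ with $\omega_{i+1}$ is $\nu\Lambda(u_mu_n^*)$, where
\[
\Lambda\big(G(t,L,L^*)\big)=-\Res_{t=1}\Big(w\int_0^\lambda G\big(t,\,v+(v-\lambda)w,\,v\big)\,dv\Big)\frac{dt}t .
\]

\emph{Step 3: evaluating $\Lambda$.} Let $G$ have coefficients in $\F_p[t^{\pm1}]$, and suppose $G^\lambda=G(t,\lambda,\lambda)$ is regular at $0$ and $\infty$. Integration by parts and $\nabla B=\alpha_0-\alpha_1$ give
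\[
\Lambda(\theta G)=-\Res_{t=1}G^\lambda\,\frac{dt}t=G^\lambda(0)-G^\lambda(\infty).
\]
This is zero for $G=u_mu_n^*$. So $\Lambda(u_mu_n^*)$ satisfies \eqref{eq:apery} and is symmetric. Next,
\[
(u_1-u_0)u_0^*=\theta G\quad\text{for}\quad G=-2\big((t-1)LL^*+tL-L^*\big).
\]
Here $G^\lambda(0)=0$ and $G^\lambda(\infty)=-2$, so $\Lambda(u_1u_0^*)-\Lambda(u_0u_0^*)=2$. Finally, let $l_k$ be the coefficient of $t^k$ in $\li(t)^3$. Then $l_{2p}=-l_p$, and moving the residue to $t=0$ gives
\[
\Lambda(u_0u_0^*)=\Res_{t=1}\lambda^3\Big(\frac{w^2}6-\frac w3\Big)\frac{dt}t=\frac{l_p}3-\frac{l_p+l_{2p}}6=2C(0,0).
\]
Hence $\Lambda(u_mu_n^*)=2C(m,n)$.
\end{proof}

We record three consequences of part (1).
\begin{enumerate}
\item[(a)] Consider a rank-one subobject. If $i\notin J$, then $i+1\in J$ exactly when $F(p^iy)=0$. If $i\in J$, then $i+1\in J$ exactly when $C(p^iy)=0$.
\item[(b)] Call $y$ \emph{ordinary} if $F(p^iy)\ne0$ for all $i$. Then $\bar\rho_y|_{G_{K_0}}$ is an extension of $\bar\epsilon^{-3}$ by $1$. It splits exactly when all $C(p^iy)$ vanish.
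\item[(c)] The vanishing of $C(y)$ does not depend on the bases, so is an invariant of $\bar\rho_y|_{G_{K_0}}$. For ordinary $y$ with $E(py)\ne0$, the same is true of
\[
A_p(y)=F(y)^2E(y)/E(py).
\]
Indeed, if $C_i,F_i,\Delta_i$ denote the two matrix entries and the determinant in (1), then $A_p(y)=C_0F_0F_1/(\Delta_0C_1)$.
\end{enumerate}

\section{Modularity}\label{sec:mod}

\subsection{Proof of Theorem \ref{thm:H}}
The number $c_x^2$ is $1$, $2^8=(1+i)^{16}$, $(\sqrt{-3})^{12}$ or $(1+i)^{24}$. So $\varepsilon=\chi_{-r}(c_x)$ has order at most $2$ on $G_K$. By Proposition~\ref{prop:fam}, both $V(\pm1/n)$ have semisimplification $\varepsilon\otimes\rho_x$, and hence determinant $q^3$.

The function $h_n$ defines a map from $X_1(M)$ to the $h^{1/n}$-line. It is defined over $\Q$ for the model in which the cusp $\infty$ is rational. Pull-back embeds $V(\pm1/n)$ as $G_K$-modules in the weight-$4$ parabolic cohomology of $X_1(M)$. One of the two images contains the Eichler--Shimura class of $g_x$.

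Let $p\equiv1\pmod N$. Then $p\nmid M$, and $\langle p\rangle$ acts trivially on these images. The congruence relation \cite{Del} reads $T_p=\mathrm{Fr}_\wp+p^3\mathrm{Fr}_\wp^{-1}$ there. By Cayley--Hamilton, $T_p$ is the scalar $\varepsilon(p)a_\wp(x)$. Since $g_x=q+\cdots$, this scalar is $a_p(g_x)$.\qed

\smallskip
The proof gives more. A constituent of $V(1/n)$ occurs in $\rho_f|_{G_K}$ for a weight-$4$ newform $f$ whose character is trivial on $G_K$. The determinants agree, so
\begin{equation}\label{eq:newform}
\rho_x\cong\rho_f|_{G_K}\otimes\varepsilon .
\end{equation}

\subsection{Local consequences of rationality}
Until \S\ref{ss:end} we assume condition (ii) of Theorem~\ref{thm:main}. The adjoint representations of all $\rho_{cx}$ are then isomorphic. Being semisimple, they are conjugate in $\mathrm O_3=\{\pm1\}\times\mathrm{PGL}_2$. Hence
\begin{equation}\label{eq:twist}
\rho_{cx}\cong\rho_x\otimes\psi_c,\qquad \psi_c^2=1 .
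\end{equation}
Comparing traces shows that one $\psi_c$ works for all $\ell$. So $\psi_c$ is unramified outside $N$.

Write $x=x_1+x_2$, where $x_2=(r_2,s_2)$ has order $5^k$ and $x_1=(r_1,s_1)$ has order prime to $5$.

\begin{proposition}\label{prop:local}\
\begin{enumerate}
\item If $7\nmid N$, there is $A\in\F_7^\times$ with $A\,E(7y)=F(y)^2E(y)$ for all conjugates $y$ of $x$.
\item Let $p=5$ and $r_1,s_1\ne0$. Then one of the following holds.
\begin{itemize}
\item Every conjugate $y$ of $x_1$ is \emph{alternating}: the state of $5^iy$ is $11$ for all even $i$, or for all odd $i$.
\item Every conjugate $y$ of $x_1$ is ordinary, and $A_5(y)$ is a constant $A$.
\end{itemize}
\item Let $p=5$ and $r_1=0\ne s_1$. Then all conjugates of $s_1$ have digit $0$, or none has.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Table~\ref{tab:FC}, every $y$ is ordinary at $7$. By \eqref{eq:twist}, all $\bar\rho_y|_{G_{K_0}}$ are reductions of lattices in one representation. Up to scaling, at most one lattice reduces to a nonsplit extension of $\bar\epsilon^{-3}$ by $1$. To see this, diagonalize an element on which these two characters differ, as in Ribet's lemma. So the nonsplit $\bar\rho_y|_{G_{K_0}}$ are all isomorphic. By (b), the set of such $y$ is stable under multiplication by $7$. By (c), $E$ has no zero on this set and $A_7$ is constant on it. For the other $y$, both sides vanish.

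(2) Let $I$ be the inertia group at $5$. Over a large $K_0$, the representation $\bar\rho_y$ has a subcharacter. Let $J$ be its index set, and let $\vartheta$ be its ratio to the quotient character on $I$. Conjugation by a Frobenius element of $G_{\Q_5}$, together with \eqref{eq:twist}, gives $\vartheta^5=\vartheta^{\pm1}$ on $I\cap G_K$. The prime-to-$5$ part of $[I:I\cap G_K]$ divides $4$, so $\vartheta^{48}=1$.

Now $\vartheta=\prod\epsilon_i^{\pm3}$, with signs given by $J$. So $v=144\,|\sum_{i\ge1}\pm5^{-i}|$ is an integer for every shift of this periodic sequence of signs. The first two signs confine $v$ to $\{22,23,24,34,35,36\}$. The shift replaces $v$ by $|5v-144|$, and only $24$ and $36$ stay in this set forever. So the signs alternate or are constant. Since $C$ has no zero for $p=5$, consequence (a) leaves two possibilities. Either $y$ is alternating and $\vartheta$ has order $2$, or $y$ is ordinary and $\vartheta$ has order $4$.

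Suppose some conjugate $y_0$ is ordinary. By (b), $\bar\rho_{y_0}|_{G_{K_0}}$ is nonsplit. Since $\bar\epsilon^3\ne1$, restriction to any abelian extension is injective on $H^1(K_0,\bar\epsilon^3)$. So $\bar\rho_{y_0}(G_K)$ contains a nontrivial unipotent element. The $\bar\rho_y$ are conjugate under $G_\Q$. Hence their restrictions to $G_K$ are all irreducible or all nonsemisimple. By (c), it suffices to prove that the $\bar\rho_y|_{G_{K_0}}$ are all isomorphic.

In the irreducible case, \eqref{eq:twist} shows that the projective representations agree on $G_K$. Their common image has trivial centralizer, so they agree on $G_{K_1}$. Thus $\vartheta$ has order $4$ for every $y$, and every $y$ is ordinary. The twisting characters are trivial on $G_{K_0}$, because they match the unique invariant lines.

In the nonsemisimple case, each $\bar\rho_y$ is upper triangular on $G_{K_1}$. Let $H\subset G_K$ be the common kernel of all the diagonal characters. It is normal in $G_{K_1}$ and has index prime to $5$ in $G_K$. On $H$, all traces of all $\rho_{cx}$ are congruent to $2$. So the $\psi_c$ are trivial on $H$. By (ii) these traces have squares in $\Z_5$, so they lie in $\Z_5$.

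Let $R=\Z_5[\rho_x(H)]$. The trace form on $R$ takes values in $\Z_5$, and it is nondegenerate because $\rho_x|_H$ is semisimple. Therefore $R\otimes\bar\Q_5\to M_2(\bar\Q_5)$ is injective. Let $\tau\in I$ generate tame inertia. By \eqref{eq:twist}, conjugation by $\tau$ acts on $R$ as conjugation by a matrix. So its eigenvalues on $R\otimes\bar\F_5$, with multiplicity, are among $1,1,\zeta,\zeta^{-1}$ for some $\zeta$.

By Lemma~\ref{lem:red}, the upper right entry of $\bar\rho_y|_H$ extends to a nonzero linear form $\kappa_y:R\to\bar\F_5$. It is an eigenvector of $\tau$. Its eigenvalue is $\vartheta(\tau)$, formed with the global invariant line. For $y_0$ this is $\bar\epsilon(\tau)^3$, of order $4$. So $-1$ is not an eigenvalue, and $\bar\epsilon(\tau)^3$ is a simple one. It follows that every $y$ is ordinary and that the $\kappa_y$ are proportional. By the injectivity of restriction, the local extension classes are proportional too.

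(3) By Lemma~\ref{lem:red}, each $\bar\rho_y$ is triangular with $\vartheta=\bar\epsilon$, again of order $4$. The forms $\kappa_y$ are all zero or all nonzero, since the $\bar\rho_y$ are conjugate. The last argument shows that the $\bar\rho_y|_{G_{K_0}}$ are isomorphic. Now apply Proposition~\ref{prop:FL}(2), noting that $W_n(0)=0,2,3$ for $n=0,1,2$.
\end{proof}

\subsection{The prime 5}
Here digits are taken for $p=5$. For $n\ge2$ prime to $5$, let $f_i(n)$ be the proportion of elements of order $n$ in $\Q/\Z$ with digit $i$. Table~\ref{tab:words} lists one word for each orbit of $\langle5,-1\rangle$.

\begin{table}[ht]
\[
\begin{array}{c|l||c|l||c|l||c|l}
n&\text{words}&n&\text{words}&n&\text{words}&n&\text{words}\\\hline
2&2&9&021&18&011&36&001210\\
3,\ 4&1&12&02&21&010,\ 021&38&001121001\\
6&0&13&01,\ 01,\ 12&24&01,\ 12&42&002,\ 112\\
7&012&14&011&26&00,\ 02,\ 11&&\\
8&01&16&0120&28&000211&&
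\end{array}
\]
\caption{Words for $p=5$}\label{tab:words}
\end{table}

\begin{lemma}\label{lem:freq}\
\begin{enumerate}
\item $f_0\ge\frac12$ only for $n=6,8,12,16,21,26,28,36$, with strict inequality only for $n=6$.
\item $f_2\ge f_1$ only for $n=2,6,7,9,12,16,42$, with strict inequality only for $n=2,12$.
\item $f_2\ge f_0$ only for $n=2,3,4,7,9,12,24,42$, with strict inequality only for $n=2$.
\item $f_2=0$ only for $n=3,4,6,8,14,18$.
\item Every word of order $n$ has a $1$ in every second place only for $n=3,4,8,13,24$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the character modulo $5$ with $\psi(2)=i$. Put
\[
\alpha+i\beta=\frac{\psi(n)}{\varphi(n)}\prod_{l\mid n}(1-\bar\psi(l)),
\]
where $l$ runs over primes. For $5\nmid u$ we have $\{u/5\}=\frac12-\operatorname{Re}\big(\frac{3-i}{10}\psi(u)\big)$. M\"obius inversion then gives
\[
5f_0=2+3\alpha+\beta,\qquad 5f_1=2-2\alpha-4\beta,\qquad 5f_2=1-\alpha+3\beta.
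\]
Let $w(n)=1/(\alpha^2+\beta^2)$. By Cauchy--Schwarz, each condition in (1)--(4) forces $w(n)\le50$. Condition (5) gives $f_1\ge\frac12$, so $w(n)\le80$. It also gives $n<25$, since otherwise the word of $1/n$ begins with $00$.

The function $w$ is multiplicative. At $2,4,8,16,3,9,7,13,19$ its values are $\frac12$, $2$, $8$, $32$, $2$, $18$, $18$, $72$, $81$. At all other prime powers it is at least $128$. So $n$ appears in Table~\ref{tab:words}, and the claims can be read off there.
\end{proof}

\begin{proposition}\label{prop:five}
The pair $x_1$ is equivalent to one of:
\begin{enumerate}
\item $(0,0)$, or $(0,\frac1e)$ with $e\in\{2,3,4,6\}$;
\item a pair in Theorem \ref{thm:main}\,\textup{(iv)};
\item $(\frac13,\frac18)$, $(\frac13,\frac1{24})$, $(\frac18,\frac18)$, $(\frac1{24},\frac1{24})$, $(\frac1{24},\frac7{24})$, $(\frac1{24},\frac{11}{24})$;
\item $(\frac1{13},\frac13)$, $(\frac1{13},\frac14)$, $(\frac1{13},\frac1{13})$.
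\end{enumerate}
\end{proposition}

\begin{proof}
Let $d,e$ be the orders of $r_1,s_1$; we exchange them freely. If $d=1$ and $e\ge6$, then $1/e$ has digit $0$. So $f_0(e)=1$ by Proposition~\ref{prop:local}(3), and $e=6$. From now on $d,e>1$.

\emph{The alternating case.} By Lemma~\ref{lem:freq}(5), $d,e\in\{3,4,8,13,24\}$. If one of them is $3$ or $4$, the pair is listed. Otherwise each coordinate has digit $1$ for exactly half of the conjugates, and the two halves must coincide. For $a/8$, $a/24$ and $a/13$, digit $1$ means $(\frac2a)=-1$, $(\frac3a)=-1$ and $a\equiv\pm3,\pm4,\pm5$ respectively. This leaves the three diagonal pairs and $(\frac1{24},\frac{11}{24})$.

\emph{The ordinary case.} The states of $y,5y,25y,\dots$ form a closed path, and $A\,E(5y)=F(y)^2E(y)$. By Table~\ref{tab:FC}, the transitions that lie on closed paths are:
\[
\begin{array}{c|l}
A=1&\text{loops at }00,\ 01,\ 02\\
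A=2&02\leftrightarrow12\\
A=3&00\to22;\quad 12\to01;\quad\{22,01\}\to\{00,12\}\\
A=4&\text{loop at }12;\quad 02\to01;\quad\{01,22\}\to\{02,22\}
\end{array}
\]
Let $\pi_{mn}$ be the proportion of conjugates in state $mn$.

Let $A=1$. If $d=6$, all words of order $e$ are constant. Then $e=2$ or $f_2(e)=0$, so $e\in\{2,3,4,6\}$. Suppose $d,e\ne6$. Every state contains $0$, so Lemma~\ref{lem:freq}(1) gives $f_0(d)=f_0(e)=\frac12$ and $\pi_{00}=0$. No word contains both $1$ and $2$, so $d,e\in\{8,12,26\}$. The words must pair $01$ with $10$, $02$ with $20$, and $00$ with $11$. Hence $d=e$. For $8$ and $12$ we get $(\frac18,\frac38)$ and $(\frac1{12},\frac5{12})$. For $26$ we get $(\frac1{26},\frac7{26})$ or $(\frac1{26},\frac9{26})$. Multiplying either by $3$ gives state $00$, which is excluded.

Let $A=2$. Then $f_2(d)+f_2(e)=1$, so we may take $f_2(d)\geq\frac12$. By Lemma~\ref{lem:freq}(2), $d\in\{2,12\}$. If $d=12$, then $e=12$ and state $12$ cannot occur. So $d=2$. All words of order $e$ are then $01$, and $e=8$.

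Let $A=3$. Every closed path meets $00$ or $01$, so $d,e\ne2$. We have $\pi_{00}=\pi_{22}$ and $\pi_{01}=\pi_{12}$, so $f_0(d)+f_0(e)=f_2(d)+f_2(e)$. By Lemma~\ref{lem:freq}(3), $d,e\in\{3,4,7,9,12,24,42\}$. Every second transition is $00\to22$ or $12\to01$. So in a word of odd length, $0$ is always followed by $2$. This excludes $7$ and $42$. The word $021$ would need the partner $022110$, which excludes $9$. The remaining words have period at most $2$. They pair $02$ with $02$, $02$ with $11$, or $01$ with $12$. This gives $(\frac1{12},\frac1{12})$, $(\frac1{12},\frac13)$, $(\frac1{12},\frac14)$ and $(\frac1{24},\frac7{24})$.

Let $A=4$. If $d=2$, then $01$ cannot occur, and neither can $02$. So $f_0(e)=0$ and $e\le4$. If $d=12$, the word $02$ forces the partner $10$, so $e=8$. But $(\frac1{12},\frac18)$ has state $00$, which is excluded. Suppose $d,e\notin\{2,12\}$. Since $\pi_{01}=\pi_{02}$,
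\[
f_2(d)+f_2(e)-f_1(d)-f_1(e)=2\pi_{22}\ge0.
\]
By Lemma~\ref{lem:freq}(2), $\pi_{22}=0$ and $d,e\in\{6,7,9,16,42\}$. On an orbit containing a digit $0$, the states alternate between $01$ and $02$. This excludes the words $012$, $021$ and $002$. If $d=6$, then $f_0(e)=0$, which is impossible. So $d=e=16$. The word $0120$ forces the partner $2001$, and $x_1$ is equivalent to $(\frac1{16},\frac9{16})$.
\end{proof}

\subsection{The prime 7}
By Proposition~\ref{prop:five}, $N$ divides $48\cdot13\cdot5^k$. Digits are now taken for $p=7$. We write $(a,b)/N$ for $(a/N,b/N)$.

\begin{proposition}\label{prop:seven}
The pair $x$ is equivalent to a pair in Theorem \ref{thm:main}\,\textup{(iv)}, Table~\ref{tab:A} or Table~\ref{tab:Pi}.
\end{proposition}

\begin{proof}
Let $\cZ=\{01,03,12\}$ be the set of zeros of $E$. By Proposition~\ref{prop:local}(1), an orbit under multiplication by $7$ either stays in $\cZ$ or avoids it. Outside $\cZ$, the transitions that lie on closed paths are:
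\[
\begin{array}{c|l}
A=1&\text{loops at }00,\ 02,\ 23\\
A=2&00\to11;\quad\{11,33\}\to\{00,33\};\quad\{13,22\}\to\{13,22\}\\
A=3&00\to\{13,22\};\quad33\to23;\quad\{13,22,23\}\to\{00,33\}\\
A=4&\text{loop at }11;\quad02\leftrightarrow\{13,22\}\\
A=5&02\leftrightarrow11\\
A=6&00\leftrightarrow02;\quad11\leftrightarrow\{13,22\}
\end{array}
\]

\emph{Step 1: $k\le2$.} In every case, multiplication by $49$ preserves each of the four classes $\cZ$, $\{00,11,33\}$, $\{02\}$ and $\{13,22,23\}$. Suppose $r_2$ has order $5^k$ with $k\ge3$. Then $7^{12\cdot5^{k-3}}$ acts on a conjugate $y$ by adding a $5$-torsion point $w$ with nonzero first coordinate. So the five points $y+iw$ lie in one class.

For $n\geq2$, some element of order $n$ lies within $2/n$ of $\frac12$. The order of $5r$ is divisible by $25$, and for order $25$ we can use $\frac{12}{25}$. So we can choose $y=(r',s')$ with $\|5r'-\frac12\|<\frac1{14}$. The first digits of the five points are then $3,2,2,0,0$, so the class is $\cZ$. The second digits must be $0,1,1$ and two odd numbers. But the five second coordinates are equal, or are spaced by $\frac15$. In the latter case at most three have odd digit, since the odd digits occupy three intervals of length $\frac17$. This is a contradiction.

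\emph{Step 2: if $k\ge1$ and $A=3$, state $33$ does not occur.} Otherwise, up to symmetry, some conjugate is $y=(\frac12+u,\frac12+v)$ with $\frac1{98}<u<\frac3{98}$ and $|v|<\frac1{98}$. The words of the translated coordinates begin as follows.
\[
\begin{array}{c|ccccc}
i&0&-1&1&-2&2\\\hline
\frac12+u+\frac i5&32&21\text{ or }22&&00\text{ or }01&02\text{ or }03\\[2pt]
\frac12+v+\frac i5&33&2&2&01\text{ or }02&01\text{ or }02
\end{array}
\]
So a forbidden state or transition occurs at $y+(i,i')/5$ for each of
\[
(i,i')=(0,\pm1),\quad(-1,0),\ (2,0),\quad(-1,\pm1),\ (-2,\pm2),\quad(\pm2,\pm1),
\]
with independent signs. Each subgroup of order $5$ in $(\Z/5\Z)^2$ contains two of these. But at least three of the four points $(1+iN/5)y$ with $1\le i\le4$ are conjugates of $x$. This is a contradiction.

\emph{Step 3: a sign condition.} Assume that $k\ge1$, or that $33$ does not occur. Outside $\cZ$, the only state with odd digit sum is $23$. By Step 2 it can only occur as a loop. So the parity of the digit sum is constant on orbits. The digit of $r$ is even exactly when $\sin7\pi r/\sin\pi r>0$. Hence $\sin49\pi r\sin\pi r$ and $\sin49\pi s\sin\pi s$ have the same sign. Equivalently,
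\begin{equation}\label{eq:sign}
\|24r\|<\|25r\|\iff\|24s\|<\|25s\|\qquad\text{for all conjugates }(r,s).
\end{equation}
Note that $x_1$ and $x_2$ can be conjugated independently.

We also observe that $x=(1,1)/N$ forces $N\le49$. Otherwise $00\to00$ occurs, so $A=1$ and all conjugates have state $00$. This fails for the conjugate nearest to $(\frac12,\frac12)$.

\emph{Step 4: the case $13\mid N$.} Write $r_1=-a/13$ with $0<|a|\le6$. The left side of \eqref{eq:sign} says that $r_2$ lies in the arc $I_a$ from $a/13$ to $3a/13$. The arcs $I_{\pm1}$ are disjoint, while $I_{\pm6}$ cover the circle. So this condition depends on $a$. If $s_1$ has order $3$ or $4$, the right side does not, which is a contradiction. (For $k=0$, state $33$ does not occur for these pairs, so \eqref{eq:sign} applies.)

So we may take $s_1=r_1$. If $k\ge1$, then $r_2$ and $s_2$ lie in the same arcs among $I_{\pm1},I_{\pm2},I_3$. Hence $\|r_2-s_2\|<\frac4{13}$ for all conjugates, which forces $r_2=s_2$. Thus $x$ is diagonal, and $N=13$ by the observation above.

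\emph{Step 5: the remaining cases.} For $k=0$, use Proposition~\ref{prop:five}. Let $k\in\{1,2\}$, let the order of $x_1$ divide $48$, and let $r_2$ have order $5^k$. Then \eqref{eq:sign} becomes
\begin{equation}\label{eq:sign2}
\|r_2\|<\|r_1\|\iff\|s_2\|<\|s_1\|.
\end{equation}
(When $x_1$ has order $16$, both inequalities are reversed, which gives the same condition.) Let $d,e$ be the orders of $r,s$.

If $r_1=0$, then $\|s_1\|<\|s_2\|$ for all conjugates. So $d\in\{5,25\}$ and $e\in\{5,25,30\}$. If $r_1=\frac12$, then $\|s_2\|<\|s_1\|$ for all conjugates. So $d\in\{10,50\}$ and $e\in\{2,3,4,6,8,10,50\}$. The tables contain every pair with these orders except $(1,2)/5$, $(1,3)/10$ and $(1,1)/50$. The first two are in the theorem, and the last was excluded in Step 3.

Now let $r_1\ne0,\frac12$. Suppose $k=2$. The condition $\|a/25\|<\|r_1\|$ defines a nonempty proper initial segment of
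\[
(\Z/25\Z)^\times/\pm1=\{1,2,3,4,6,7,8,9,11,12\}.
\]
The minimal subgroups are generated by $6$ and $7$, and a segment stable under either contains $12$. So the segment has trivial stabilizer. By \eqref{eq:sign2}, $s_2=\pm r_2$, and no reduced fraction $a/25$ separates $\|r_1\|$ from $\|s_1\|$. Every non-diagonal pair in Proposition~\ref{prop:five}(1)--(3) has a conjugate with $\big|\|r_1\|-\|s_1\|\big|\ge\frac1{12}>\frac2{25}$. So $s_1=\pm r_1$.

Suppose $k=1$. If $s_2=0$, then $\|r_1\|>\frac25$ for all conjugates, which is false. So $s_2\neq 0$, and by symmetry we may assume $s_1\ne0,\frac12$. If $s_2=\pm2r_2$, then $\|r_1\|$ and $\|s_1\|$ are always both below $\frac15$ or both above $\frac25$. So $x_1$ is equivalent to $(\frac16,\frac16)$ or $(\frac1{12},\frac1{12})$, and $x$ to $(1,7)/30$ or $(1,13)/60$. If $s_2=\pm r_2$, then neither $\frac15$ nor $\frac25$ ever separates $\|r_1\|$ from $\|s_1\|$. So either $s_1=\pm r_1$, or $x_1$ is equivalent to $(\frac13,\frac14)$ and $x$ to $(\frac1{15},\frac7{20})$.

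Finally, suppose $s_1=\pm r_1$ and $s_2=\pm r_2$. Then $x$ is equivalent to $(1,1)/N$ or $(1,49)/N$, with $N/5^k\in\{3,4,6,8,12,24\}$. In the first case $N\le49$. All these pairs are in the tables.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:end}
Assume (i). The function $\operatorname{tr}^2/\det$ of $\rho_x$ is invariant under conjugation by $G_\Q$. By Proposition~\ref{prop:rep}, $a_\wp(cx)^2=a_\wp(x)^2$ for all $c$, which is (ii). Clearly (iii) also implies (ii).

Assume (ii). By Proposition~\ref{prop:local}(1), $A_7(cx)$ is a nonzero constant whenever it is not of the form $0/0$. This excludes every pair in Table~\ref{tab:A}. By Lemma~\ref{lem:trace}, $\Pi_p(cx)$ modulo $p$ is independent of $c$ up to sign. This excludes every pair in Table~\ref{tab:Pi}. So Proposition~\ref{prop:seven} gives (iv).

Assume (iv). For the first fourteen pairs the datum is defined over $\Q$, so (iii) holds. For these pairs, \cite[Theorem 2]{LTYZ} gives a weight-$4$ newform $f$ with $a_\wp(x)=a_p(f)$ at all split primes $p>5$. This is (i). For the other seven pairs, (i) is \eqref{eq:newform}. By Theorem~\ref{thm:H} their traces are integers at all split primes. So $\rho_{cx}\cong\rho_x$ for all $c$ by Chebotarev's theorem, which gives (iii).\qed

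\section{Future problems}\label{sec:future}

Theorem~\ref{thm:main} determines when the field generated by the $a_\wp(x)^2$ is $\Q$. Two further questions seem accessible through Proposition~\ref{prop:FL}.
\begin{itemize}
\item For which $x$ is this field smaller than the field of definition of the datum?
\item For which inequivalent $x$ and $y$ do $\rho_x$ and $\rho_y$ become twists of each other over a common field? One example is $(\frac12,\frac12)$ and $(\frac12,\frac14)$.
\end{itemize}

\appendix
\section{The remaining pairs}

In Table~\ref{tab:A}, an entry $c\!:\!A$ means that $A_7(cx)=A$ in $\mathbb P^1(\F_7)$. Each entry is read from Table~\ref{tab:FC}. For example, take $x=(1,2)/25$ and $c=6$. Then $cx$ has state $13$ and $7cx$ has state $22$, so $A_7(cx)=4^2\cdot2/2=2$. In Table~\ref{tab:Pi}, an entry $c\!:\!\Pi$ means that $\Pi_p(cx)\equiv\Pi\pmod p$.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
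\begin{tabular}{ll|ll|ll}
$x$&$c:A$&$x$&$c:A$&$x$&$c:A$\\\hline
$(1/3,1/8)$&1:1,\ 5:2&$(1,1)/30$&1:2,\ 7:6&$(1/50,1/4)$&11:6,\ 13:4\\
$(1/3,1/24)$&5:0&$(1,1)/40$&1:2,\ 7:4&$(1/50,1/6)$&11:6,\ 13:4\\
$(1,1)/8$&1:1,\ 3:2&$(1,49)/60$&13:0&$(1/50,1/8)$&11:0\\
$(1,1)/24$&1:3,\ 5:2&$(1,49)/120$&11:0&$(1,3)/50$&11:0\\
$(1,7)/24$&1:1,\ 5:2&$(1,1)/25$&1:2,\ 2:1&$(1,5)/50$&1:6,\ 3:1\\
$(1,1)/13$&1:1,\ 7:4&$(1,2)/25$&1:3,\ 6:2&$(1,7)/50$&1:1,\ 9:4\\
$(1/10,1/2)$&1:0&$(1,3)/25$&2:0&$(1,13)/50$&3:0\\
$(1/10,1/8)$&1:6,\ 11:4&$(1,4)/25$&9:$\infty$&$(1,15)/50$&1:6,\ 3:3\\
$(1/5,1/30)$&11:0&$(1,5)/25$&9:0&$(1,19)/50$&1:1,\ 3:6\\
$(1/5,7/30)$&1:6,\ 11:4&$(1,9)/25$&1:4,\ 3:3&$(1,49)/75$&1:1,\ 2:5\\
$(1,7)/30$&7:0&$(1,10)/25$&2:0&$(1,49)/100$&9:1,\ 11:5\\
$(1,13)/60$&13:6,\ 31:4&$(1/25,1/30)$&11:$\infty$&$(1,49)/150$&1:1,\ 11:4\\
$(1/15,7/20)$&1:6,\ 7:4&$(1/25,7/30)$&11:2,\ 23:6&$(1,49)/200$&9:0\\
$(1,1)/15$&1:1,\ 7:4&$(1/50,1/2)$&3:0&$(1,49)/300$&17:0\\
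$(1,1)/20$&1:3,\ 3:2&$(1/50,1/3)$&11:0&$(1,49)/600$&1:6,\ 13:3
\end{tabular}
\medskip
\caption{Pairs excluded by $A_7$}\label{tab:A}
\end{table}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll|lll|lll}
$x$&$p$&$c:\Pi$&$x$&$p$&$c:\Pi$&$x$&$p$&$c:\Pi$\\\hline
$(1,11)/24$&11&1:1,\ 5:0&$(1/10,1/4)$&11&1:4,\ 3:0&$(1,49)/30$&19&1:1,\ 7:11\\
$(1,1)/5$&11&1:7,\ 2:1&$(1/10,1/6)$&11&1:3,\ 7:9&$(1,49)/40$&41&1:17,\ 3:33\\
$(1,1)/10$&11&1:5,\ 3:4&$(1,49)/15$&11&1:1,\ 2:3&$(1,7)/25$&43&1:10,\ 3:38\\
$(1/10,1/3)$&11&1:9,\ 7:5&$(1,49)/20$&11&1:1,\ 3:9&$(1,9)/50$&7&1:1,\ 17:2
\end{tabular}
\medskip
\caption{Pairs excluded by one Frobenius trace}\label{tab:Pi}
\end{table}

\clearpage
\end{document}
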